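# The maximal Gaussian perimeter of a convex set in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reverse isoperimetric problem for the Gaussian measure in dimension two. Every planar convex set with non-empty interior has Gaussian perimeter less than $\sqrt{2/\pi}$, and thin strips about a line through the origin show that this constant is best possible. Sharp bounds follow for the Gaussian measure of a shell around a convex set and for perimeters weighted by mixtures of Gaussians. The proof combines first and second variations of a hypothetical extremal polygon with a count of the angles that its sides subtend at the origin.

## 1. Main results

A convex set can have arbitrarily large perimeter, but its Gaussian perimeter is bounded by a constant depending only on the dimension. This paper determines the best constant in the plane. We state the results first; their history is discussed in Section 2.

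### 1.1 The problem and the main theorem

The Gaussian perimeter of a closed convex set $K\subset\mathbb R^d$ with non-empty interior is
$$
\mathcal P(K):=(2\pi)^{-d/2}\int_{\partial K}e^{-|x|^2/2}\,\mathcal H^{d-1}(dx).
$$
The reverse isoperimetric problem asks for $\Gamma_d:=\sup_K\mathcal P(K)$. The slab $\{|x_d|\le h\}$ has Gaussian perimeter $\sqrt{2/\pi}\,e^{-h^2/2}$, so $\Gamma_d\ge\sqrt{2/\pi}$. Equality is trivial for $d=1$ and false for large $d$.

**Theorem 1.1 (Sharp reverse isoperimetric inequality).** *Every closed convex set $K\subset\mathbb R^2$ with non-empty interior satisfies*
$$
\mathcal P(K)<\sqrt{2/\pi}.
$$
*In particular, $\Gamma_2=\sqrt{2/\pi}=0.7978\ldots$ and the supremum is not attained.*

No symmetry or boundedness of $K$ is assumed.

### 1.2 Shells and other weights

In probability, $\Gamma_d$ usually enters through the measure of thin shells. Write $K_t$ for the set of points within distance $t$ of $K$.

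**Corollary 1.2.** *Let $X$ be a Gaussian vector in $\mathbb R^2$ whose covariance matrix has least eigenvalue $\sigma^2>0$. For every non-empty closed convex set $K$ and every $t>0$,*
$$
\mathbb P(X\in K_t\setminus K)\le\sqrt{2/\pi}\;t/\sigma .
$$
*The constant is optimal for each such $X$.*

For standard $X$, the coarea formula identifies the left side with $\int_0^t\mathcal P(K_s)\,ds$. In general, the affine map that standardizes $X$ is $\sigma^{-1}$-Lipschitz. For optimality, let $t\downarrow0$ and take for $K$ the line through the mean orthogonal to the direction of least variance.

Rescaling Theorem 1.1 and integrating over the scale gives:

**Corollary 1.3.** *Let $W(r)=\int_{(0,\infty)}e^{-sr^2}\mu(ds)$ for a positive measure $\mu$. Then*
$$
\sup_K\int_{\partial K}W(|x|)\,\mathcal H^1(dx)=4\int_0^\infty W(r)\,dr,
$$
*where $K$ ranges over the sets of Theorem 1.1.*

Examples are $W(r)=e^{-r^p}$ with $0<p\le2$ and $W(r)=(1+r^2)^{-\beta}$ with $\beta>1/2$.

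## 2. Earlier work, key ideas, remarks and outline

### 2.1 Earlier work

Ball [1] proved that $\Gamma_d\le4d^{1/4}$, and Nazarov [10] showed that $d^{1/4}$ is the correct order; see also Nadimpalli and Pascale [9]. The constant governs the multivariate Berry–Esseen bounds of Bentkus [2] and Raič [11]. It also appears in learning theory, in the work of Klivans, O'Donnell and Servedio [6].

In fixed dimension, the best general estimates known to us are those of Raič [11], who refined Nazarov's argument. In the plane his bound is about $0.864$.

The work closest to ours is by Brock and Chiacchio [3]. They studied the planar problem by local perturbations and improved the bounds for sets symmetric in both coordinate axes. They also solved the problem for quadrilaterals with vertices on the axes, where the optimal shape degenerates to a line traversed twice.

Degenerate optimizers occur for radially weighted perimeters of convex curves of prescribed length as well. For this we refer to Csató, Giovagnoli and Roy [4], who treat curves under symmetry assumptions.

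### 2.2 Main ideas and their limitations

Suppose that some polygon does at least as well as the doubled line and is optimal among polygons with no more sides. Since the weight is radial, a part of its boundary can be rotated about the origin with no effect except at the two ends of that part. The resulting second variation shows that, with at most one exception of each kind, vertices lie at distance at least $\sqrt2$ from the origin and sides at distance less than $1$.

Now cut each side at the foot of the perpendicular from the origin. All but at most three of the pieces subtend an angle of at least $\pi/4$. A one-variable estimate shows that exactly four pieces do so. The polygon is therefore a triangle, and its equilibrium equations turn out to be inconsistent.

Two devices are borrowed. Summing second variations over a family of ambient maps is familiar from Lawson and Simons [8]; here the maps are linear. The perturbation that excludes curved boundary in Section 5.3 is of the kind used by Lamboley and Novruzi [7].

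Both the rotation argument and the count of angles are planar. We do not determine $\Gamma_3$, nor the first dimension in which thin slabs cease to be optimal.

### 2.3 Further remarks

**Remark 2.1.** Corollary 1.3 fails for some radial log-concave weights. For $W(r)=(1-r^2)_+$ the doubled line gives $8/3$, while the centered equilateral triangle of side $\sqrt2$ gives $2\sqrt2$. This reflects the extremality of that triangle for the moment of inertia; see Hall [5].

**Remark 2.2.** One cannot prove Theorem 1.1 by bounding the weight of each piece of the boundary by a multiple of the angle it subtends. The required multiple would be $0.7978\ldots$, and the last row of table (4.3) describes a segment for which the ratio exceeds $0.81$. This is why the pieces have to be counted.

**Remark 2.3.** The numerical input consists of elementary functions and a few values of the normal distribution function. Every step can be checked with a calculator.

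### 2.4 Outline

Section 3 introduces extremal polygons and derives their optimality conditions. Section 4 shows that such a polygon must be a triangle and gives bounds on its shape. Section 5 rules out triangles and completes the proof of Theorem 1.1.

## 3. Extremal polygons

We drop the normalization and set
$$
w(x):=e^{-|x|^2/2},\qquad J(K):=\int_{\partial K}w,\qquad G(p):=\int_0^pe^{-s^2/2}\,ds .
$$
Put $a:=G(\infty)=\sqrt{\pi/2}=1.25331\ldots$ Theorem 1.1 then asserts that $J(K)<4a=5.01325\ldots$

### 3.1 Existence

Let $\mathcal K_N$ be the class of intersections of at most $N$ closed half-planes that have non-empty interior. Call $K$ *extremal* if it maximizes $J$ over some $\mathcal K_N$ and $J(K)\ge4a$. Most of the paper is spent showing that there is no such set.

**Proposition 3.1.** *If $J(K)>4a$ for some closed convex $K$ with non-empty interior, then an extremal set exists. Every extremal set $K$ is a bounded polygon, contains the origin in its interior, and satisfies*
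$$
\int_{\partial K}x\,w(x)=0. \tag{3.1}
$$

*Proof.* Suppose that $J(K)>4a$. Intersecting $K$ with a large disk and inscribing a fine polygon shows that $\sup_{\mathcal K_N}J>4a$ for some $N$.

Take a maximizing sequence $K_k$ in $\mathcal K_N$. If $x_0$ is the point of $K_k$ nearest to the origin, then $|x-x_0|\le|x|$ on $K_k$. So we may translate and assume that $0\in K_k$. Pass to a subsequence along which the number of sides is constant, their outer normals converge, and their distances from the origin and the tangential coordinates of their ends converge in $[-\infty,\infty]$.

Let $K$ now denote the intersection of the limiting half-planes at finite distance. The weight of each side converges to the weight of a limiting interval, possibly empty. This interval lies in $K$ and in the supporting line with the limiting normal. Intervals with the same normal $\nu$ do not overlap, because for large $k$ the corresponding sides have non-overlapping projections on $\nu^\perp$.

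If $K$ were contained in a line, the non-degenerate intervals would have at most two normals and total weight at most $4a$. Hence $K$ has interior points. Then intervals with different normals do not overlap either, and $J(K)\ge\lim J(K_k)$. Thus $K$ is extremal.

Let $K$ be any extremal set. Differentiating $J$ along translations gives (3.1). If the origin were not an interior point, (3.1) would force $\partial K$ into a line, giving $J(K)\le2a$.

Half-planes and strips have $J<4a$. So if $K$ is unbounded, one of its sides is a ray $e$ issuing from a vertex $v$, on a line at distance $h>0$ from the origin. Turn $e$ inward about $v$ through a small angle $t$. The turned ray can meet the rest of the boundary again only at distance of order $1/t$ or more. Therefore $J$ increases by
$$
t\,h\int_e|x-v|\,w(x)+o(t),
$$
which contradicts maximality. ∎

From here through Section 5.2, $K$ is an extremal polygon.

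For a side $e$, let $h=h(e)>0$ be the distance of its line from the origin. For an endpoint $v$ of $e$, let $p=p(e,v)$ be the signed distance from $v$ to the foot of the perpendicular from the origin, counted positive in the direction pointing from $v$ into $e$. Thus $|v|^2=h^2+p^2$, and the two values $p,q$ belonging to a side add up to its length. With
$$
f(h,p):=e^{-h^2/2}G(p)
$$
we have
$$
J(K)=\sum_{(e,v)}f(h,p),\qquad 2\pi=\sum_{(e,v)}\arctan(p/h), \tag{3.2}
$$
where the sums run over all incident pairs.

If two sides with data $(h,p)$ and $(h',p')$ meet at a vertex with exterior angle $\alpha$, then
$$
p=\frac{h'-h\cos\alpha}{\sin\alpha},\qquad p'=\frac{h-h'\cos\alpha}{\sin\alpha},\qquad p+p'=(h+h')\tan\frac\alpha2>0. \tag{3.3}
$$

### 3.2 Rotating a part of the boundary

The structural information that we need is the following.

**Proposition 3.2.** *Apart from at most one exceptional vertex and one exceptional side, the following hold.*

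1. *At every vertex $v$ we have $p,p'>0$ and $|v|\ge\sqrt2$.*
2. *On every side we have $p,q>0$ and $h<1$.*

*If both exceptions occur, the exceptional vertex is an endpoint of the exceptional side.*

To a vertex we attach the function
$$
\Phi(\alpha):=f(h,p)+f(h',p'),
$$
with $h,h'$ held fixed and $p,p'$ given by (3.3). To a side we attach its weight $\Psi(\vartheta)$, regarded as a function of the angle $\vartheta$ that it subtends at the origin, with the distances of its endpoints from the origin held fixed.

We refer to vertices and sides together as *joints*. Two distinct joints are *separate* unless one is a side and the other is an endpoint of it.

**Lemma 3.3.** *The first derivatives of the functions attached to the joints have a common value $E$. For two separate joints, the sum of the second derivatives is non-positive.*

*Proof.* Two separate joints divide the cyclic list of the remaining vertices and sides into two non-empty runs. Rotate the vertices and the lines of the sides in one run about the origin through a small angle $t$, and leave the other run in place. If one of the two joints is a vertex, redefine it as the intersection of the adjacent lines. If it is a side, redefine it as the segment between the adjacent vertices.

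The result is a convex polygon with the same number of sides. The terms of (3.2) that involve neither joint are unchanged. The angle variable of one joint increases by $t$ and that of the other decreases by $t$. Maximality at $t=0$ gives both claims for this pair.

Any two vertices are separate, and each side is separate from some vertex. So all first derivatives agree. ∎

Call a joint *regular* if its second derivative is non-positive.

**Lemma 3.4.** *At a vertex $v$,*
$$
E=w(v)\,\frac{h+h'}{1+\cos\alpha}>0. \tag{3.4}
$$
*If $v$ is regular, then $p,p'>0$ and $|v|\ge\sqrt2$.*

*Proof.* By (3.3), $dp/d\alpha=p'/\sin\alpha$ and $dp'/d\alpha=p/\sin\alpha$. Hence
$$
\Phi'=w(v)\frac{p+p'}{\sin\alpha}=w(v)\frac{h+h'}{1+\cos\alpha},\qquad
\Phi''=\Phi'\,\frac{1-\cos\alpha-pp'}{\sin\alpha}.
$$
At a regular vertex, $pp'\ge2\sin^2(\alpha/2)$, and so $p,p'>0$ by (3.3). Then $p=|v|\sin\theta$ and $p'=|v|\sin\theta'$ with $\theta+\theta'=\alpha$. It follows that $pp'\le|v|^2\sin^2(\alpha/2)$, whence $|v|^2\ge2$. ∎

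**Lemma 3.5.** *Consider a side of length $\ell=p+q$, and let $w_p,w_q$ be the values of $w$ at its ends. Then*
$$
E=\frac{hM}{\ell},\qquad\text{where}\quad M:=pq\,\Psi+qw_p+pw_q. \tag{3.5}
$$
*If the side is regular, then $p,q>0$ and $h<1$.*

*Proof.* The law of cosines gives $d\ell/d\vartheta=h$. Since $h^2+p^2$ and $h^2+q^2$ are constant,
$$
\frac{dp}{d\vartheta}=\frac{hq}\ell,\qquad\frac{dq}{d\vartheta}=\frac{hp}\ell,\qquad\frac{dh}{d\vartheta}=-\frac{pq}\ell .
$$
Differentiating $\Psi=f(h,p)+f(h,q)$ gives (3.5), and in particular $M>0$.

Parametrize the side by $s\in[-q,p]$, so that $w=e^{-(h^2+s^2)/2}$ and $w_q-w_p=\int s\,w\,ds$. A second differentiation gives
$$
\ell^2\Psi''=pq\,(h^2-1)M+h^2\int_{-q}^pA(s)\,w\,ds,
$$
where
$$
A(s):=p^2-pq+q^2-(p-q)s.
$$
The affine function $A$ satisfies $A(p)=q^2$ and $A(-q)=p^2$, so the integral is positive. Therefore $\Psi''>0$ if $pq=0$, and also if $pq>0$ and $h\ge1$.

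If $pq<0$, then $0\notin[-q,p]$, and integration by parts gives $M=-pq\int s^{-2}w\,ds$. Thus
$$
\ell^2\Psi''=-pq\,M+h^2\int_{-q}^p\Bigl(A(s)-\frac{p^2q^2}{s^2}\Bigr)w\,ds .
$$
The expression in parentheses is concave and vanishes at both ends of the interval. So it is non-negative, and again $\Psi''>0$. ∎

*Proof of Proposition 3.2.* By Lemma 3.3, two separate joints cannot both fail to be regular. Now apply Lemmas 3.4 and 3.5. ∎

### 3.3 Tilting a side and applying linear maps

The next condition will be used for triangles.

**Proposition 3.6.** *If $K$ is a triangle, the product of any two of its side lengths exceeds $6$.*

We first record the equilibrium equation of a side. Define
$$
m(p,\ell):=\int_0^\ell\Bigl(1-\frac s\ell\Bigr)e^{ps-s^2/2}\,ds .
$$

**Lemma 3.7.** *Let $v$ be an endpoint of a side $e$ of length $\ell$, and let $\alpha$ be the exterior angle at $v$. Let $t_v$ be the affine function on $e$ that equals $1$ at $v$ and $0$ at the other end. Then*
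$$
w(v)\tan\frac\alpha2=h\int_et_v\,w,\qquad\text{that is,}\qquad\tan\frac\alpha2=h\,m(p,\ell). \tag{3.6}
$$

*Proof.* Tilt the line of $e$ about its other endpoint, with outward displacement $\delta t_v$. To first order in $\delta$, the neighboring side at $v$ gains length $\delta/\sin\alpha$ and $e$ loses length $\delta\cot\alpha$. The density on $e$ changes by $-\delta h\,t_vw$. The total first variation vanishes, which is the first identity.

The second identity follows because $w=w(v)e^{ps-s^2/2}$ at distance $s$ from $v$ along $e$. ∎

Adding (3.6) for the two endpoints of $e$ gives
$$
h\int_ew=\sum_{v\in e}w(v)\tan\frac{\alpha_v}2. \tag{3.7}
$$

*Proof of Proposition 3.6.* With $\tau$ denoting the unit tangent,
$$
J\bigl((I+tB)K\bigr)=\int_{\partial K}e^{-|x+tBx|^2/2}\,|\tau+tB\tau| .
$$
If $B$ is symmetric and $B^2=I$, the second derivative at $t=0$ is
$$
\int_{\partial K}\bigl[1-(\tau\cdot B\tau)^2-2(\tau\cdot B\tau)(x\cdot Bx)-|x|^2+(x\cdot Bx)^2\bigr]w .
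$$
Add these for $B=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $B=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and write $s=x\cdot\tau$. Maximality gives
$$
0\ge Q:=\int_{\partial K}\bigl(1-4s^2+|x|^4\bigr)w .
$$
Integration by parts shows that a side $e$ contributes
$$
h^2(2+h^2)\int_ew+\sum_{v\in e}p\,(1-2h^2-p^2)\,w(v)
$$
to $Q$. Substitute (3.7) and put $T=\tan(\alpha/2)$. The pair $(e,v)$ then contributes
$$
w(v)\bigl[2Th+p+h^2(Th-p)-|v|^2p\bigr].
$$

By (3.3),
$$
Th-p=\frac{h-h'}{\sin\alpha},\qquad |v|^2-\frac{(h-h')^2}{1-\cos\alpha}=\frac{hp+h'p'}{\sin\alpha}.
$$
Using these and (3.4), the two pairs at $v$ together contribute
$$
w(v)(h+h')T\Bigl[3-|v|^2+\frac{(h-h')^2}{1-\cos\alpha}\Bigr]=E\,(3\sin\alpha-hp-h'p').
$$
Since $\sum_{(e,v)}hp=2\operatorname{area}(K)$, we conclude that
$$
2\operatorname{area}(K)\ge3\sum_v\sin\alpha_v .
$$
For a triangle with sides $\ell,b,c$ this reads $\ell bc\ge3(\ell+b+c)$. The right side exceeds $6\ell$, so $bc>6$. ∎

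## 4. Counting angles

### 4.1 Flags

A *flag* is a pair $(h,p)$ with $h>0$ and $p\ge0$. Its *angle* is $\theta:=\arctan(p/h)$, and we write $\varepsilon:=\pi/2-\theta$. The flag is *long* if $\theta\ge\pi/4$ and *short* otherwise.

By Proposition 3.2 and (3.3), at most one of the numbers $p(e,v)$ is negative. We define the flags of $K$ accordingly.

- If none is negative, the flags of $K$ are the pairs $(h(e),p(e,v))$.
- If $p(e',v)<0$, we say that $K$ has a *kink* at $v$. Let $e$ be the other side at $v$, and let $v'$ be the other end of $e'$. We replace the three pairs belonging to $(e,v)$, $(e',v)$ and $(e',v')$ by the single flag $\bigl(h(e),(|v'|^2-h(e)^2)^{1/2}\bigr)$, and keep all other pairs.

The goal of this section is the following description.

**Proposition 4.1.** *The polygon $K$ is a triangle, it has exactly four long flags, and $J(K)<5.083$. Moreover:*

1. *Each long flag has $\varepsilon<0.34$, $h<0.72$ and $p>1.55$. The four values of $\varepsilon$ add up to less than $0.67$.*
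2. *If both pairs $(h,p)$, $(h,q)$ of a side are long flags of $K$, then $E>2.19\,h$, and their two values of $\varepsilon$ add up to less than $0.522\,E$.*

We first check that the replacement made at a kink goes in the right direction.

**Lemma 4.2.** *For every $\rho\ge e^{-1/2}$,*
$$
J(K)\le2\pi\rho+\sum_{\text{flags of }K}\bigl(f(h,p)-\rho\,\theta\bigr). \tag{4.1}
$$

*Proof.* Without a kink, (3.2) gives equality.

At a kink, $p(e,v)>|p(e',v)|$ by (3.3), and so $h(e)<h(e')<|v|<|v'|$. For $0<k<|v|$, put
$$
I(k):=\int_{|v|}^{|v'|}\frac{re^{-r^2/2}-\rho k/r}{\sqrt{r^2-k^2}}\,dr .
$$
In the sum of $f(h,p)-\rho\arctan(p/h)$ over all pairs, the two pairs of $e'$ contribute $I(h(e'))$. The term of the new flag equals the term of $(e,v)$ plus $I(h(e))$.

The $k$-derivative of the integrand is $r(ke^{-r^2/2}-\rho)(r^2-k^2)^{-3/2}$. This is non-positive because $k\le r$ and $re^{-r^2/2}\le e^{-1/2}$. Hence $I(h(e'))\le I(h(e))$. ∎

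### 4.2 The largest weight of a flag

Let $F(\theta)$ be the largest value of $f$ on flags of angle $\theta\in(0,\pi/2)$:
$$
F(\theta):=\max_{p>0}\;e^{-p^2\cot^2\theta/2}\,G(p).
$$
The function being maximized increases up to the unique solution of
$$
\cot^2\theta=\frac{e^{-p^2/2}}{p\,G(p)} \tag{4.2}
$$
and decreases afterwards. The solution is increasing in $\theta$, and $F(0+)=0$.

**Lemma 4.3.** *Let $p$ solve (4.2), and put $s:=pe^{-p^2/2}/G(p)$ and $R:=p^2+s$. Then $F''(\theta)$ has the sign of*
$$
R(3-R)+s(R+1)(R-2).
$$
*There is $\theta_*$ such that $F$ is convex on $(0,\theta_*]$ and concave on $[\theta_*,\pi/2)$.*

*Proof.* The optimal flag has $h^2=s$. Differentiating the maximum gives
$$
F'=FR\,h/p=e^{-R/2}R/\sqrt s .
$$
We have $e^{-p^2/2}<s<1$, and hence $R>1$. Furthermore,
$$
p\frac{ds}{dp}=s(1-R)<0,\qquad p\frac{dR}{dp}=2R-s(1+R)>0 .
$$
It follows that
$$
2Rp\,\frac{d}{dp}\log F'=R(3-R)+s(R+1)(R-2).
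$$
For $1<R\le2$ the right side is at least $2R-2>0$, and for $2<R\le3$ it is clearly positive. For $R>3$ it has the sign of
$$
s-\frac R{R+1}\cdot\frac{R-3}{R-2},
$$
which decreases in $p$ and tends to $-1$. ∎

We use three points of the graph of $F$, computed from the formulas above:
$$
\begin{array}{c|c|c|c|c|c}
p&G(p)&s&\theta&F(\theta)&F'(\theta)\\\hline
0.88&0.778484&0.76749&0.78764&0.53039&\\
2.30&1.226433&0.13316&1.41345&1.14744&0.98728\\
2.88&1.248330&0.03647&1.50458&1.22577&0.67715
\end{array} \tag{4.3}
$$
By Lemma 4.3, the first point lies in the convex range and the other two in the concave range. Let $\Lambda\approx0.98728$ and $\lambda\approx0.67715$ denote the exact slopes at those two points. Both exceed $e^{-1/2}$.

**Lemma 4.4.** *A short flag satisfies $f\le\lambda\theta$. A long flag satisfies $f\le\Lambda\theta-0.246$, and its surplus $D:=f+\lambda\varepsilon-a$ satisfies*
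$$
D\le0.0174,\qquad D\le0.0516-0.31\,\varepsilon. \tag{4.4}
$$

*Proof.* Convexity and the first row of (4.3) give $F(\theta)\le0.6734\,\theta$ for $\theta\le\pi/4$. This proves the first claim and shows that $F(\pi/4)\le0.5289$.

Let $L$ be a tangent line at a point of the concave range. By Lemma 4.3, on $[\pi/4,\pi/2)$,
$$
F-L\le\max\bigl\{0,\;F(\pi/4)-L(\pi/4)\bigr\}.
$$
The tangent of slope $\Lambda$ is $\Lambda\theta-0.2480\ldots$, and its value at $\pi/4$ exceeds $0.5273$. Hence $F\le\Lambda\theta-0.246$, which also gives the second bound in (4.4).

The tangent of slope $\lambda$ is $1.2706\ldots-\lambda\varepsilon$, and it exceeds $F$ at $\pi/4$. This gives the first bound in (4.4). ∎

### 4.3 Reduction to triangles

*Proof of Proposition 4.1.* If $K$ had five or more long flags, (4.1) with $\rho=\Lambda$ and Lemma 4.4 would give
$$
J(K)\le2\pi\Lambda-5\cdot0.246<4.98 .
$$
If it had three or fewer, (4.1) with $\rho=\lambda$ would give
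$$
J(K)\le2\pi\lambda+3\bigl(a+0.0174-\lambda\pi/2\bigr)<4.88 .
$$
Since $J(K)\ge4a$, there are exactly four.

Suppose that $K$ has $n$ sides. By Proposition 3.2, at least $2n-3$ pairs $(e,v)$ involve neither an exceptional side nor an exceptional vertex. None of these is removed at a kink. Each is a long flag, because $h<1$ and $|v|\ge\sqrt2$. Hence $2n-3\le4$, and $n=3$.

Inequality (4.1) with $\rho=\lambda$ now yields
$$
0\le J(K)-4a\le\sum_{\text{long flags}}D .
$$
By (4.4), $J(K)<5.083$. Each surplus is at least $-0.0522$, and any two add up to at least $-0.0348$.

*Part (1).* The second bound in (4.4) gives $\varepsilon<0.34$ for each long flag, and $\sum\varepsilon<0.67$. Also,
$$
f+\lambda\varepsilon\ge a-0.0522>1.201. \tag{4.5}
$$
Thus $ae^{-h^2/2}\ge f>0.97$, and so $h<0.72$.

Suppose that $p\le1.55$, and put $t:=\tan\varepsilon<0.354$. We have $G(1.55)=1.10148\ldots$, so the right side of (4.2) at $1.55$ exceeds $0.17>t^2$. At this angle, $f$ therefore increases with $p$ up to $p=1.55$. Using $e^{-z}\le1-0.92z$ for $0\le z\le0.151$, we obtain
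$$
f+\lambda\varepsilon\le1.1015\,e^{-1.2t^2}+\lambda t\le1.1015-1.216\,t^2+\lambda t<1.196 .
$$
This contradicts (4.5).

*Part (2).* Put $u:=e^{-h^2/2}$ and $\eta:=2pq/(p+q)>1.55$. The function $z\mapsto G(1/z)$ is concave on $(0,1/\sqrt2]$, so $G(p)+G(q)\le2G(\eta)$. The two values of $\varepsilon$ add up to at most $h/p+h/q=2h/\eta$. The lower bound on the sum of two surpluses thus gives
$$
uG(\eta)+\lambda h/\eta\ge a-0.0174>1.2359 .
$$
The tangent to $G$ at $1.9$, where $G(1.9)=1.18133\ldots$, shows that $G(\eta)\le0.869+0.1645\,\eta$. Hence
$$
u\,(0.869+0.1645\,\eta)+\lambda h/\eta>1.2359. \tag{4.6}
$$

We claim that $u\eta>1.75$. Otherwise $\eta\in[1.55,\,1.75/u]$. The left side of (4.6) is convex in $\eta$, so it suffices to contradict (4.6) at the two endpoints.

- At $\eta=1.55$ the left side is at most $1.124\,u+0.437\,h$. Since $u\le1-0.44h^2$ for $h\le0.72$, this is less than $1.221$.
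- At $\eta=1.75/u$ it is at most $u\,(0.869+0.387\,h)+0.2879$. The first term is log-concave in $h$, with maximum less than $0.9454$, attained near $h=0.381$. The total is less than $1.234$.

This proves the claim.

Finally, the Gaussian tail bound gives $pG(p)+e^{-p^2/2}\ge ap$, and likewise for $q$. By (3.5),
$$
\frac Eh=u\,\frac{q\bigl(pG(p)+e^{-p^2/2}\bigr)+p\bigl(qG(q)+e^{-q^2/2}\bigr)}{p+q}\ge a\,u\eta>2.19 .
$$
As $\eta>1.75$, we also get $2h/\eta<2E/(2.19\cdot1.75)<0.522\,E$. ∎

## 5. Ruling out triangles

We now reach the contradiction.

**Proposition 5.1.** *There is no extremal polygon.*

The positions of the long flags leave two cases.

**Lemma 5.2.** *An extremal triangle is of one of the following types.*

- **Type I.** *There is a vertex $v$ with exterior angle $\alpha<\pi/2$ whose opposite side has two long flags. Label the two sides at $v$ so that $p\ge p'$, and let $b$ and $c$ be their respective lengths. Then $p'\le\max\{0,\,c-1.55\}$.*
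- **Type II.** *There is no kink. Two sides have two long flags each, and the third has two short flags.*

*Proof.* If there is a kink at $v$, the triangle has only four flags, so all of them are long. We have $p'<0$, which by (3.3) forces $\cos\alpha>0$. This is Type I.

Otherwise four of the six flags are long, so some side $e_0$ has two long flags. Let $v$ be the opposite vertex. By Proposition 4.1(1), both ends of $e_0$ are at distance more than $1.55$ from the origin. If a side through $v$ has a long flag, then it has $h<0.72<1.55/\sqrt2$. Its flag at the end shared with $e_0$ is therefore long.

So either the triangle is of Type II, or the two short flags are those at $v$. In the latter case $\alpha$ is the sum of their angles, and so $\alpha<\pi/2$. The long flag on the side of length $c$ gives $c-p'>1.55$. This is Type I. ∎

### 5.1 Triangles of Type I

We need two facts about the function $m$ of Section 3.3. Note that $m(p,\ell)$ is strictly increasing in $\ell$.

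**Lemma 5.3.** *The function $p\mapsto p+1/m(p,\ell)$ is non-decreasing on $\mathbb R$.*

*Proof.* The function $k(s):=(1-s/\ell)_+e^{ps-s^2/2}$ satisfies $k(s+t)\le k(s)k(t)$ for $s,t\ge0$. Integrating in both variables gives
$$
\partial_pm=\int_0^\infty s\,k(s)\,ds\le m^2,
$$
which is the claim. ∎

**Lemma 5.4.** *Let $p\ge0$ and $n:=1/m(p,b)$.*

1. *If $b\ge\sqrt6$, then $pn\le0.64$ and $pn+n^2/2\le0.87$.*
2. *If $b\ge2\sqrt3$, then $pn+n^2/4\le0.58$ and $1/n\ge1.2p^2+0.9$.*

*Proof.* Put $I_j:=\int_0^bs^je^{-s^2/2}\,ds$. Then $I_0=G(b)$, $I_1=1-e^{-b^2/2}$, and
$$
I_{j+1}=jI_{j-1}-b^je^{-b^2/2},\qquad j\ge1 .
$$
The power series
$$
m(p,b)=\sum_{j\ge0}\Bigl(I_j-\frac{I_{j+1}}b\Bigr)\frac{p^j}{j!}
$$
has positive coefficients. From $G(\sqrt6)=1.23538\ldots$ and $G(2\sqrt3)=1.25264\ldots$ we get
$$
m(p,\sqrt6)\ge0.847+0.495p+0.229p^2+0.089p^3, \tag{5.1}
$$
$$
m(p,2\sqrt3)\ge0.964+0.638p+0.338p^2+0.152p^3+0.06p^4+0.021p^5. \tag{5.2}
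$$

*Part (1).* The tangents to the right side of (5.1) at $4/3$ and at $1/2$ give
$$
1/n\ge1.58p,\qquad 1/n\ge L:=0.76+0.79p .
$$
The first bound yields $pn\le0.64$. For $p\ge1$ it also yields $pn+n^2/2<0.84$. For $p\le1$ the claim follows from
$$
0.87L^2-pL-\tfrac12\ge0.002+0.284p-0.248p^2>0 .
$$

*Part (2).* The tangents to the right side of (5.2) at $1$ and at $1/2$ give
$$
1/n\ge2.1p,\qquad 1/n\ge L:=0.82+1.12p .
$$
For $p\ge0.9$ the first bound yields $pn+n^2/4<0.55$. For $p\le0.9$ we use
$$
0.58L^2-pL-\tfrac14\ge0.139+0.245p-0.393p^2>0 .
$$
By (5.2), the last claim reduces to the inequality
$$
\xi(p):=\frac{0.064}{p^2}+\frac{0.638}p+0.152p+0.06p^2+0.021p^3\ge0.862 .
$$
The function $\xi$ is convex, with $\xi(1.3)>0.8737$, $-0.022<\xi'(1.3)<0$ and $\xi'(1.35)>0$. Its minimum therefore exceeds $0.872$. ∎

*Proof of Proposition 5.1 (Type I).* Let $v,\alpha,b,c$ and $(h,p)$, $(h',p')$ be as in Lemma 5.2. Note that $p>0$ by (3.3). Let $\ell$ be the length of the side opposite $v$, and let $h_0$ be the distance of its line from the origin. Put
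$$
x:=\frac{h'}{\sin\alpha},\qquad y:=\frac h{\sin\alpha},\qquad Z:=\frac{xy\,\ell}{bc}.
$$
We will prove both $Z>0.43$ and $Z<0.43$.

*The lower bound.* Let $\beta$ be the affine function that equals $1$ at $v$ and vanishes on the opposite side. The altitude from $v$ is $bc\sin\alpha/\ell$, so $\beta(0)=h_0\ell/(bc\sin\alpha)$. By (3.1), (3.6) and (3.4),
$$
\beta(0)J(K)=\int_{\partial K}\beta w=w(v)\tan\frac\alpha2\Bigl(\frac1h+\frac1{h'}\Bigr)=\frac{E\sin\alpha}{hh'} .
$$
Rearranging and applying Proposition 4.1, we get
$$
Z=\frac{E}{h_0J(K)}>\frac{2.19}{5.083}>0.43. \tag{5.3}
$$

*The equations at $v$.* Put $t:=1/(1+\cos\alpha)\in(\frac12,1)$ and $n:=1/m(p,b)$. Equations (3.6) and (3.3) become
$$
y=nt,\qquad x=\frac t{m(p',c)},\qquad x=p+n(1-t),\qquad p-p'=\frac{x-y}t. \tag{5.4}
$$
They imply
$$
p+\frac1{m(p,b)}=p'+\frac1{m(p',c)} .
$$
If $c>b$, then Lemma 5.3 and $p'\le p$ would make the right side strictly smaller than the left. Hence $b\ge c$. By Proposition 3.6, $bc>6$, and so $b>\sqrt6$.

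*The upper bound when $c\ge\sqrt3$.* Here $b^{-2}+c^{-2}\le5/12$. Indeed, this sum is at most $c^2/36+c^{-2}$, which decreases on $[\sqrt3,\sqrt6]$, and it is at most $1/3$ if $c\ge\sqrt6$. By the law of cosines,
$$
\Bigl(\frac\ell{bc}\Bigr)^2\le\frac5{12}+\frac{\cos\alpha}3=\frac1{12}+\frac1{3t}\le\Bigl(0.413+\frac{0.236}t\Bigr)^2 .
$$
By (5.4) and Lemma 5.4(1),
$$
xy=2t(1-t)\Bigl(pn+\frac{n^2}2\Bigr)+t(2t-1)\,pn\le t\,(1.1-0.46t).
$$
Therefore
$$
Z\le(1.1-0.46t)(0.236+0.413t)<0.417 .
$$

*The upper bound when $c<\sqrt3$.* Now $b>2\sqrt3$ and $p'<0.183$. Hence
$$
m(p',c)\le\frac c2\,e^{0.183^2/2}\le0.51\,c,
$$
and (5.4) gives $c\ge t/(0.51x)$. Also,
$$
\frac\ell{bc}\le\frac1b+\frac1c\le\frac c6+\frac1c,
$$
and the last expression decreases on $(0,\sqrt6]$. It follows that
$$
Z\le n\Bigl(0.51x^2+\frac{t^2}3\Bigr).
$$
For fixed $p$ and $n$, with $x=p+n(1-t)$, the expression in parentheses is convex in $t$. At $t=1$ it equals $0.51p^2+\frac13$. At $t=\frac12$ it equals $0.51(p^2+pn+n^2/4)+\frac1{12}$. Lemma 5.4(2) thus gives
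$$
Z\le\frac{0.51p^2+0.38}{1.2p^2+0.9}\le0.425 .
$$

In both cases we have a contradiction with (5.3). ∎

### 5.2 Triangles of Type II

Here the contradiction comes from the equilibrium of the side with two short flags.

*Proof of Proposition 5.1 (Type II).* Let $e$ be that side, let $h:=h(e)$, and let $S$ be the angle that $e$ subtends at the origin. By (3.2), $S$ is the sum of the four values of $\varepsilon$ of the long flags. Proposition 4.1 gives
$$
S<0.67,\qquad S<1.044\,E .
$$
Both ends of $e$ carry a long flag of another side, so they are at distance more than $1.55$ from the origin. One of the two flags of $e$ has angle at most $S/2$. Hence $h>1.55\cos(0.335)>\sqrt2$.

In terms of the polar angle $\phi$ measured from the normal of $e$, the weight on $e$ has density $h\sec^2\!\phi\;e^{-h^2\sec^2\phi/2}$. Since $h^2>2$, this is largest at $\phi=0$. Thus
$$
h^2\int_ew\le h^3e^{-h^2/2}S\le3\sqrt3\,e^{-3/2}S<1.22\,E. \tag{5.5}
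$$

Next consider an endpoint $v$ of $e$. Let $\theta<0.67$ be the angle of the short flag at $v$, and let $\varepsilon<0.34$ belong to the long flag at $v$. Then
$$
\alpha=\theta+\frac\pi2-\varepsilon,\qquad h=|v|\cos\theta,\qquad h'=|v|\sin\varepsilon .
$$
By (3.4),
$$
h\,w(v)\tan\frac\alpha2=E\,\frac{h\sin\alpha}{h+h'}=E\,\frac{\cos(\theta-\varepsilon)}{1+\sin\varepsilon\sec\theta}.
$$
The last fraction is log-concave in $\theta$, so its minimum over $[0,0.67]$ is attained at an endpoint. Write $z:=\sin\varepsilon<0.3335$.

- At $\theta=0$ the fraction is $\cos\varepsilon/(1+z)>0.7$.
- At $\theta=0.67$ it is at least $0.7838\,(0.7389+0.6209z)/(0.7839+z)$. This decreases in $z$ and exceeds $0.66$.

Summing over the two ends of $e$ and using (3.7), we obtain $h^2\int_ew>1.32\,E$. This contradicts (5.5). ∎

### 5.3 Conclusion

*Proof of Theorem 1.1.* By Propositions 3.1 and 5.1, $J(K)\le4a$ for every closed convex $K$ with non-empty interior. Since $4a/(2\pi)=\sqrt{2/\pi}$, the strips of Section 1.1 show that $\Gamma_2=\sqrt{2/\pi}$.

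Suppose that $J(K)=4a$ for some such $K$. Then $K$ maximizes $J$ among all these sets. As in Proposition 3.1, the origin is an interior point of $K$.

We first show that $\partial K$ is locally polygonal. Near any of its points, write $\partial K$ as the graph of a convex Lipschitz function $g$. Suppose that the support of the measure $g''$ has an accumulation point. Then there are intervals of arbitrarily small length $\delta$ containing three disjoint subintervals of positive $g''$-measure. Some non-trivial linear combination of the three restrictions of $g''$ has zero mass and zero first moment.

Integrating this combination twice gives a Lipschitz function $\varphi\ne0$, supported in the interval of length $\delta$, such that $g+t\varphi$ is convex for all small $|t|$. The second derivative of
$$
\int w(s,g+t\varphi)\sqrt{1+(g'+t\varphi')^2}\,ds
$$
at $t=0$ is at least
$$
c_1\|\varphi'\|_2^2-c_2\|\varphi\|_2\|\varphi'\|_2-c_2\|\varphi\|_2^2,
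$$
with $c_1,c_2>0$ independent of $\delta$. Since $\|\varphi\|_2\le\delta\|\varphi'\|_2$, this is positive for small $\delta$, which contradicts maximality.

The rotations in Lemma 3.3 apply to the finite run between any two separate joints of a locally polygonal boundary. So the conclusions of Proposition 3.2 hold for $K$. All but at most two sides then subtend an angle of at least $\pi/2$ at the origin, and $K$ has finitely many sides. Thus $K$ is extremal, contrary to Proposition 5.1. ∎
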